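\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{emp}[thm]{Example}
\newenvironment{prf}{\noindent\textit{Proof} \ }{\hfill$\Box$\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hA}{\hat{\mathcal{A}}}
\newcommand{\hF}{\hat{\mathcal{F}}}
\newcommand{\tA}{\tilde{\mathcal{A}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tB}{\tilde{\mathcal{B}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\rd}{\mathrm{d}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\res}{res}

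\begin{document}

\title{Bihamiltonian Cohomologies of Semisimple Structures of Hydrodynamic Type: All Bidegrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute in all bidegrees the bihamiltonian cohomologies of an arbitrary semisimple bihamiltonian structure of hydrodynamic type, on a convex domain of canonical coordinates. Apart from the common Casimirs, they are concentrated in the standard degrees one and three, where they are parametrized by functions of one variable. We also show that the classification of deformations by central invariants remains valid where canonical coordinates coalesce, and that new cohomology appears there in degree six.
\end{abstract}

\tableofcontents

\section{Introduction}

Dubrovin and Zhang \cite{DZ} attached to a bihamiltonian structure of hydrodynamic type a family of cohomology groups which govern its dispersive deformations. In this paper we determine all of these groups in the semisimple case. Let us first fix the notation, which is that of Liu and Zhang \cite{LZ}, except that we use no summation convention.

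Let $M\subset\R^n$ be an open set with coordinates $u^1,\dots,u^n$. Let $\hA$ be the algebra of differential polynomials in the even variables $u^{i,s}$ $(s\ge1)$ and the odd variables $\theta_i^s$ $(s\ge 0)$, with coefficients in $C^\infty(M)$. We write $\p$ for the total derivative and $\int:\hA\to\hF=\hA/\p\hA$ for the projection onto local functionals. In $\hA^p_d$ and $\hF^p_d$, the super degree $p$ counts the odd variables and the standard degree $d$ counts the derivatives. Identifying $\theta_i=\theta_i^0$ with $\p_i=\p/\p u^i$, we regard $\hA_0$ as the algebra of multivector fields on $M$.

A pair of compatible Poisson bivectors $P_1,P_2\in\hF^2_1$ defines anticommuting differentials $D_1,D_2$ on $\hA$. They are derivations of bidegree $(1,1)$ which commute with $\p$, and they induce $d_a=[P_a,\cdot\,]$ on $\hF$. The bihamiltonian cohomologies are
\[
BH^p_d(\hA)=\frac{\hA^p_d\cap\Ker D_1\cap\Ker D_2}{D_1D_2\,\hA^{p-2}_{d-2}},\qquad
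BH^p_d(\hF)=\frac{\hF^p_d\cap\Ker d_1\cap\Ker d_2}{d_1d_2\,\hF^{p-2}_{d-2}}.
\]
Throughout the paper the contravariant metrics of $P_1,P_2$ have the form
\begin{equation}\label{metrics}
g_1^{ij}=f^i(u)\,\delta^{ij},\qquad g_2^{ij}=u^if^i(u)\,\delta^{ij},
\end{equation}
where the $f^i$ vanish nowhere. We call $(P_1,P_2)$ \emph{semisimple} if $u^i\ne u^j$ everywhere on $M$ for $i\ne j$. This is the usual form of a semisimple structure in its canonical coordinates.

The groups $BH^2_{\ge2}(\hF)$ were found in \cite{LZ1,DLZ}. They vanish except for $d=3$, where they are parametrized by $n$ functions $c_i(u^i)$, the central invariants. For the dispersionless KdV structure ($n=1$, $f^1=1$), Liu and Zhang \cite{LZ} proved that $BH^3_d(\hF)=0$ for $d\ge4$. They deduced that every central invariant is realized by a deformation, and conjectured a vanishing in higher super degrees. Carlet, Posthuma and Shadrin computed all the groups for $n=1$ \cite{CPS1,CPS2}, and proved the existence of deformations for every semisimple structure \cite{CPS3}.

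The strongest general result that we know is due to Carlet, Kramer and Shadrin \cite{CKS}, who work on a convex domain. They show that for $d\ge2$ and $(p,d)\ne(2,3)$ the group $BH^p_d(\hF)$ vanishes outside the region
\[
2\le d\le\max(3,n),\qquad d\le p\le d+n,
\]
and also at $(p,d)=(2,2)$. They leave open the determination of the remaining groups for $n>1$. We solve this problem here, and we treat the degrees $d=0,1$ as well.

To state the answer, let $\nabla$ be the Levi-Civita connection of $g_1$, and define vector fields $\xi_i$ and operators $A_i$ on multivector fields by
\begin{equation}\label{xi}
\xi_i=\theta_i+\sum_{l\ne i}(u^i-u^l)\frac{f^l\,\p_lf^i}{(f^i)^2}\,\theta_l,\qquad A_i=-\frac12\,\xi_i\frac{\p}{\p\theta_i}.
\end{equation}
For convex $M$, put $I_i=u^i(M)$ and $\cC=\bigoplus_iC^\infty(I_i)$. In the semisimple case we use the following spaces, all of which are zero for $k<0$.
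\begin{itemize}
\item[i)] $V^k$ is the space of $\nabla$-parallel $k$-vector fields. It has dimension $\binom nk$.
\item[ii)] $\cN^k=\bigoplus_i\cN^k_i$, where $\cN^k_i$ consists of the $k$-vector fields that are tangent to the slices $u^i=\mathrm{const}$ and parallel along each slice for the metric $\sum_{l\ne i}(u^l-u^i)f^l\,\p_l\otimes\p_l$. We shall see that this metric is flat.
\item[iii)] $\cD^k$ is the space of solutions $(\alpha_1,\dots,\alpha_n)$, with $\alpha_i\in\xi_i\,\hA^{k-1}_0$, of the linear system
\begin{equation}\label{darboux}
(u^i-u^j)\nabla_j\alpha_i=A_j\alpha_i-A_i\alpha_j,\qquad i\ne j.
\end{equation}
\end{itemize}

\begin{thm}\label{thmA}
Let $M$ be convex and $(P_1,P_2)$ semisimple. Then
\[
BH^p_d(\hA)\cong\begin{cases}
\R,& (p,d)=(0,0),\\
\cD^{p-1},& d=1,\\
\cN^{p-3},& d=3,\\
0,&\text{otherwise}.
\end{cases}
\]
For $d=1$ the class of $(\alpha_i)$ is $\sum_iD_1(u^i)\,\alpha_i$. For $d=3$ the $i$-th component of the class of $a$ is
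$(f^i)^{-3}\frac{\p}{\p\theta_i^2}\frac{\p}{\p\theta_i^1}\frac{\p}{\p\theta_i}a$.
Moreover, restricting the $i$-th component to a suitable curve parametrized by $u^i$ gives isomorphisms
\begin{equation}\label{count}
\cN^k\cong\cC^{\binom{n-1}{k}},\qquad \cD^k\cong\cC^{\binom{n-1}{k-1}}.
\end{equation}
\end{thm}

\begin{thm}\label{thmB}
Let $M$ be convex and $(P_1,P_2)$ semisimple. Then
\[
BH^p_d(\hF)=0\quad\text{for all $p$, if $d=2$ or $d\ge4$}.
\]
In the degrees $3$ and $1$ there are exact sequences
\begin{gather}
0\to\cN^{p-3}\to BH^p_3(\hF)\to\cN^{p-2}\to0,\qquad p\ge0,\label{seq3}\\
0\to\cD^{p-1}\to BH^p_1(\hF)\to\cD^{p}/V^p\to0,\qquad p\ge1,\label{seq1}
\end{gather}
where $V^p$ is embedded in $\cD^p$ by $v\mapsto(A_1v,\dots,A_nv)$. Finally, $BH^0_1(\hF)=0$, and $BH^p_0(\hF)=0$ for $p\ge1$.
\end{thm}

The one remaining group, $BH^0_0(\hF)$, is by definition the space of common Casimirs $\int h(u)$. Thus $BH^p_3(\hF)$ is parametrized by $n\binom n{p-2}$ functions of one variable, and $BH^p_1(\hF)$, $p\ge1$, by $n\binom n{p-1}$ such functions modulo $\binom np$ constants. These numbers do not depend on the $f^i$.

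The results quoted above assume that $u^i\ne u^j$. Our method determines the groups which control deformations without this hypothesis. For a nonempty set $K\subset\{1,\dots,n\}$, put
\[
Z_K=\{(u,\lambda)\in M\times\R\mid u^i=\lambda\text{ for all }i\in K\},
\]
and let $I_K$ be the set of values of $\lambda$ on $Z_K$. If $M$ is convex, then $I_K$ is an open interval or is empty; in the latter case $C^\infty(I_K)=0$.

\begin{thm}\label{thmC}
Let $M$ be convex, and allow the $u^i$ to coincide on $M$. Then $BH^2_2(\hF)=0$, and for $d\ge2$
\[
BH^p_d(\hF)=0\quad(p\le d-2),\qquad BH^{d-1}_d(\hF)\cong\bigoplus_{3|K|=d}C^\infty(I_K).
\]
In particular, $BH^3_d(\hF)=0$ for all $d\ge4$.
\end{thm}

\begin{cor}\label{corD}
Under the assumptions of Theorem \ref{thmC} the following statements hold.
\begin{itemize}
\item[i)] For any $(c_1,\dots,c_n)\in\cC$ there is a deformation $(P_1,P_2+\e^2Q_1+\e^4Q_2+\cdots)$, $Q_m\in\hF^2_{2m+1}$, such that the coefficient of $\e^2\delta'''(x-y)$ in $\{u^i(x),u^i(y)\}_2$ is $3(f^i)^2c_i(u^i)$. This gives a bijection between $\cC$ and the classes of deformations modulo Miura type transformations.
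\item[ii)] The groups $BH^p_d(\hF)$ vanish for all $p$ and all $d\ge4$ if and only if $(P_1,P_2)$ is semisimple.
\end{itemize}
\end{cor}

As in \cite{Ba,LZ}, we work with the pencil $P_2-\lambda P_1$. The main point is that near the hyperplanes $u^i=\lambda$ it splits, in coordinates depending on $\lambda$, into dispersionless Virasoro brackets and a constant bracket. This confines the jet variables to a local computation. What remains is a complex of differential forms on $M$, which we treat by a Volterra argument.

Several ingredients come from earlier work. The filtration in Lemma \ref{smooth} is that of \cite{CPS3}. The homotopy in Lemma \ref{local} is the one used for KdV in \cite{CPS1}, and is the classical device of Gelfand and Fuks \cite{Fu}. The reflection behaviour of flat coordinates behind Lemma \ref{normal} is well known for Frobenius manifolds \cite[Appendix G]{Du}. Lemma \ref{volterra} is a cohomological version of Darboux's existence theorem \cite{Da}. A change of the variables $\theta_i$ was suggested in \cite{CKS} as the likely key to the problem, and the $\xi_i$ play such a role here.

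In Section \ref{sec2} we introduce the subcomplex of forms. Section \ref{sec3} contains the local computation and Section \ref{sec4} the Volterra argument. The theorems are proved in Section \ref{sec5}. Section \ref{sec6} gives examples, one of which shows that convexity cannot simply be dropped, and Section \ref{sec7} lists what remains open.

\section{The complex of the pencil and its subcomplex of forms}\label{sec2}

Put
\[
P_\lambda=P_2-\lambda P_1,\quad D_\lambda=D_2-\lambda D_1,\quad \hA_\lambda=\hA\otimes\R[\lambda],\quad z_i=u^i-\lambda,
\]
and write $Z_i=Z_{\{i\}}$, $Z=\bigcup_iZ_i$. Off $Z$, the bivector $P_\lambda$ is the Dubrovin--Novikov bracket \cite{DN} of the flat metric $g_\lambda^{ij}=f^iz_i\delta^{ij}$.

We use the following known facts, valid when $M$ is diffeomorphic to a ball. Their proofs require the nondegeneracy of $g_1$ only.
\begin{itemize}
\item[(F1)] The cohomologies of $(\hA,D_1)$ and $(\hF,d_1)$ vanish for $d>0$; see \cite{Ge} and \cite[Lemma 3.8, Theorem 3.9]{LZ}.
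\item[(F2)] For $d\ge2$ the inclusion $\hA\subset\hA_\lambda$ induces an isomorphism $BH^p_d(\hA)\cong H^p_d(\hA_\lambda,D_\lambda)$, and there is an exact sequence
\[
H^p_{d-1}(\hA_\lambda)\to H^p_d(\hA_\lambda)\to BH^p_d(\hF)\to H^{p+1}_d(\hA_\lambda)\to H^{p+1}_{d+1}(\hA_\lambda).
\]
Its third map sends $\int q$ to the class of $b$, where $D_\lambda q=\p b$; see \cite[Lemma 4.4, Corollary 4.6]{LZ}.
\end{itemize}

The differential $D_\lambda$ preserves $k=p-d$, which we call the \emph{excess}. There are only finitely many monomials of a given excess. We always work with one excess at a time, and grade complexes by $d$. Let $\cI$ be the ideal generated by the $u^{i,s}$ and $\theta_i^{s+1}$ with $s\ge1$. It is also the ideal generated by all elements of negative excess, so $D_\lambda$ preserves it.

\subsection{The subcomplex of forms}

Let $R=C^\infty(M)[\lambda]$. We write $\rd u^i$ for the element $D_\lambda u^i$ of $\hA_\lambda$. Since
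\begin{equation}\label{du}
\rd u^i\equiv f^iz_i\theta_i^1\pmod{\cI},
\end{equation}
the products $\rd u^K\theta_L$, for $K,L\subset\{1,\dots,n\}$, are linearly independent over $R$. We identify their span $\Omega_\lambda$ with the algebra of multivector-valued differential forms on $M$ whose coefficients are polynomial in $\lambda$.

Off $Z$, the operator $D_\lambda$ acts on such forms as the covariant exterior derivative of the Levi-Civita connection $\nabla^\lambda$ of $g_\lambda$. Indeed, both are derivations and send a function to its differential. In flat coordinates of $g_\lambda$, both annihilate the differentials of the coordinates and the coordinate vector fields.

The Christoffel symbols of $g_\lambda$ that depend on $\lambda$ are
\[
\Gamma^i_{ii}=-\frac{\p_if^i}{2f^i}-\frac1{2z_i},\qquad
\Gamma^l_{ii}=\frac{f^l\,\p_lf^i}{2(f^i)^2}\Bigl(1+\frac{u^l-u^i}{z_i}\Bigr)\quad(l\ne i).
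\]
Hence, with the notation \eqref{xi},
\begin{equation}\label{conn}
\nabla^\lambda=\nabla+\sum_i\frac{\rd u^i}{z_i}A_i .
\end{equation}
Writing $\rd^\nabla$ for the covariant exterior derivative of $\nabla$, we see that
\[
e_i:=\frac{\rd u^i\,\xi_i}{z_i}=2\bigl(\rd^\nabla\theta_i-D_\lambda\theta_i\bigr)
\]
belongs to $\hA_\lambda$. It is even and has excess $1$. Since $z_ie_i$ is linear in $\lambda$, the element $e_i$ does not depend on $\lambda$, and comparing leading coefficients gives $e_i=D_1(u^i)\,\xi_i$.

Let $\cB$ be the algebra generated by $\Omega_\lambda$ and the $e_i$. It is the smallest differential subalgebra of $\hA_\lambda$ which contains $\hA_0[\lambda]$, and it is zero in negative excess. We view its elements as forms with coefficients rational in $\lambda$. Let $\cS\subset\cB$ be the $C^\infty(M)$-span of the elements
\begin{equation}\label{basis}
e_i\,\rd u^K\theta_L,\qquad i\notin K\cup L.
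\end{equation}

\begin{lem}\label{forms}
Suppose that $(P_1,P_2)$ is semisimple, or restrict to an excess $k\le1$.
\begin{itemize}
\item[i)] We have $\cB=\Omega_\lambda\oplus\cS$, the elements \eqref{basis} form a basis of $\cS$, and $\cS$ is a subcomplex.
\item[ii)] If $M$ is contractible, then $H_d(\cB/\cS)=0$ for $d\ge1$, and
\[
W^k:=H^k_0(\cB/\cS)=\{\phi\in\hA^k_0[\lambda]\mid D_\lambda\phi\in\cS\}
\]
is isomorphic to $V^k[\lambda]$ as a vector space.
\end{itemize}
\end{lem}

\begin{prf}
We have the relations
\begin{gather*}
e_i\,\rd u^i=e_i\xi_i=e_i^2=0,\qquad \lambda e_i=u^ie_i-\rd u^i\xi_i,\\
(u^i-u^j)\,e_ie_j=\rd u^i\xi_i\,e_j-\rd u^j\xi_j\,e_i.
\end{gather*}
They show that $\cB=\Omega_\lambda+\cS$. The last relation is needed only in excess $k\ge2$. On the dense set where the $u^i$ are distinct, the uniqueness of partial fractions in $\lambda$ shows that the sum is direct and that the elements \eqref{basis} are independent. Thus $\cS$ consists of the forms in $\cB$ which tend to zero as $\lambda\to\infty$. By \eqref{conn}, $D_\lambda$ preserves this property.

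On $\cB/\cS\cong\Omega_\lambda$ the differential is $\rd^\nabla$ plus terms which lower the degree in $\lambda$. The leading coefficient of a cocycle is therefore $\rd^\nabla$-closed. Since $\nabla$ is flat, the Poincar\'e lemma and descending induction show that every cocycle with $d\ge1$ is the coboundary of an element of at most the same degree in $\lambda$. In particular, for $v\in V^k$ the element $v\lambda^m$ can be corrected by lower terms to a cocycle. Conversely, the leading coefficient of an element of $W^k$ lies in $V^k$. This proves ii).
\end{prf}

\subsection{Smooth dependence on the parameter}

Let $\tilde R=C^\infty(M\times\R)$ and $\tA=\hA\otimes_{C^\infty(M)}\tilde R$. Denote by $\tB$ and $\tilde\Omega$ the $\tilde R$-spans of $\cB$ and $\Omega_\lambda$. Then $\tB$ is a subcomplex of $\tA$.

\begin{lem}\label{smooth}
For any open set $M$, the map $\hA_\lambda/\cB\to\tA/\tB$ induces an isomorphism in cohomology.
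\end{lem}

\begin{prf}
Multiplication by $z_i$ is bijective on $\bar R=\tilde R/R$. It is surjective because $a(u,\lambda)-a(u,u^i)$ is divisible by $z_i$ in $\tilde R$. It is injective because a polynomial which vanishes at $\lambda=u^i$ is divisible by $z_i$ in $R$. With $\Pi=z_1\cdots z_n$ we thus have $\tilde R=R+\Pi\tilde R$. As $\Pi\cB\subset\Omega_\lambda$, it follows that $\tB=\cB+\tilde\Omega$.

By \eqref{du}, the map $\tilde\Omega/\Omega_\lambda\to(\hA/\cI)\otimes\bar R$ is bijective. Its injectivity gives $\tilde\Omega\cap\hA_\lambda=\Omega_\lambda$, hence $\tB\cap\hA_\lambda=\cB$. So the map in the lemma is injective, and its cokernel $\tA/(\hA_\lambda+\tilde\Omega)$ is isomorphic to the complex $\cI\otimes\bar R$.

Filter this complex by the sum of $p$ and the number of factors $u^{i,s}$, $s\ge1$. The filtration is finite in each excess, and the associated graded differential is
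\[
\sum_i\sum_{s\ge1}f^iz_i\,\theta_i^{s+1}\frac{\p}{\p u^{i,s}}.
\]
Its anticommutator with $\sum_i\sum_{s\ge1}(f^iz_i)^{-1}u^{i,s}\,\p/\p\theta_i^{s+1}$ multiplies a monomial by the number of its factors $u^{i,s},\theta_i^{s+1}$, $s\ge1$. This number is positive on $\cI$, so $\cI\otimes\bar R$ is acyclic.
\end{prf}

\section{The local structure of the pencil}\label{sec3}

In this section $M$ is any open set, and semisimplicity is assumed only where stated. Fix $(u_0,\lambda_0)\in M\times\R$ and put $J=\{j\mid u_0^j=\lambda_0\}$. The index $j$ runs over $J$, and the index $a$ over its complement.

\subsection{A normal form}

\begin{lem}\label{normal}
Near $(u_0,\lambda_0)$ there are smooth functions $w^j(u,\lambda)$, $v^a(u,\lambda)$, vanishing at this point, such that $(w,v,\lambda)$ are coordinates and
\begin{equation}\label{split}
P_\lambda=\frac12\int\Bigl(\sum_jw^j\eta_j\eta_j^1+\sum_a\kappa_a(\lambda)\,\vartheta_a\vartheta_a^1\Bigr),\qquad \kappa_a(\lambda)\ne0.
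\end{equation}
Here $\eta_j,\vartheta_a$ are the odd variables conjugate to $w^j,v^a$ at fixed $\lambda$. The quotient $w^j/z_j$ is smooth and equals $1/f^j$ on $Z_j$.
\end{lem}

\begin{prf}
For $\sigma\in\{\pm1\}^J$ substitute $z_j=\sigma_jt_j^2$. At fixed $\lambda$, the inverse of $g_\lambda$ pulls back to
\[
G_\sigma=\sum_j\frac{4\sigma_j\,(\rd t_j)^2}{f^j}+\sum_a\frac{(\rd u^a)^2}{f^az_a}.
\]
This metric is smooth and nondegenerate near the point $b=b(\lambda)$ given by $t=0$, $u^a=u_0^a$. It is flat where all $t_j\ne0$, hence everywhere. Let $y^j,v^a$ be its flat coordinates which vanish at $b$ and have differentials $\rd t_j,\rd u^a$ there. They depend smoothly on $\lambda$.

For $l\in J$ the reflection $t_l\mapsto-t_l$ is an isometry fixing $b$. Therefore $v^a$ and $\phi^j=y^j/t_j$ are smooth and even in every $t_l$. By Whitney's theorem on even functions \cite{Wh}, they are smooth functions of $(z_j,u^a,\lambda)$ on the closed orthant $\{\sigma_jz_j\ge0\}$.

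Suppose that $\sigma$ and $\sigma'$ differ only in the place $l$. The substitution $t_l\mapsto\sqrt{-1}\,t_l$ takes the Taylor series in $t_l$ of $G_\sigma$ to that of $G_{\sigma'}$. A formal series in $t_l$ with parallel differential is determined by its $1$-jet at $b$: transport the differential along $t_l=0$, and then solve recursively in $t_l$. So the substitution takes the series of $v^a,\phi^j$ for $\sigma$ to those for $\sigma'$. This means that the two sets of functions have the same Taylor series in $z_l$ along the wall $z_l=0$. Hence $v^a$ and $\phi^j$ glue to smooth functions on a full neighbourhood of $(u_0,\lambda_0)$, with $\phi^j(b)=1$.

In the coordinates $y^j,v^a$ the contravariant metric is diagonal, with entries $\sigma_jf^j(b)/4$ and $\kappa_a=f^a(b)(u_0^a-\lambda)$. Put
\[
w^j=\frac{z_j(\phi^j)^2}{f^j(b)}=\frac{\sigma_j(y^j)^2}{f^j(b)}.
\]
Then $(w,v,\lambda)$ are coordinates, in which $g_\lambda$ is diagonal with entries $w^j,\kappa_a$. The two sides of \eqref{split} are Poisson bivectors of hydrodynamic type with the same metric. They agree off $Z$, and so everywhere by continuity. The last assertion follows by comparing the terms of first order in $z_j$ in $g_\lambda(\rd w^j,\rd w^j)=w^j$.
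\end{prf}

\subsection{The local cohomology}

Let $U$ be a small cube around the origin in the coordinates $(w,v,\lambda)$. Denote by $\tA(U)$ and $\tB(U)$ the complexes with coefficients in $C^\infty(U)$. Since $\lambda$ is a parameter, $D_\lambda$ can be computed from \eqref{split}:
\[
D_\lambda w^j=w^j\eta_j^1+\tfrac12w^{j,1}\eta_j,\quad D_\lambda\eta_j=\tfrac12\eta_j\eta_j^1,\quad D_\lambda v^a=\kappa_a\vartheta_a^1,\quad D_\lambda\vartheta_a=0.
\]
Put $\omega_j=\eta_j\eta_j^1\eta_j^2$, and $\omega_K=\prod_{j\in K}\omega_j$ for $K\subset J$.

\begin{lem}\label{local}
Every cohomology class of $\tA(U)/\tB(U)$ has a unique representative
\begin{equation}\label{rep}
\sum_{\emptyset\ne K\subset J}\omega_K\,\phi_K(\lambda,\vartheta),
\end{equation}
where $\phi_K$ is a polynomial in the $\vartheta_a$ whose coefficients are smooth functions of $\lambda$. All elements \eqref{rep} are cocycles.
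\end{lem}

\begin{prf}
Evaluating on the generators, we find
\[
L_j:=\Bigl[D_\lambda,\frac{\p}{\p\eta_j^1}\Bigr]
=\sum_{s\ge0}\Bigl(\frac{s+2}2\,w^{j,s}\frac{\p}{\p w^{j,s}}+\frac{s-1}2\,\eta_j^s\frac{\p}{\p\eta_j^s}\Bigr).
\]
The operators $L_j$ commute with each other, with $D_\lambda$, and with all $\p/\p\eta_l^1$. On the coefficient of a monomial in the jet and odd variables, $L_j$ acts as $w\p_w+m$. Here $w=w^j$, and $m\in\{-\frac12,0,\frac12,1,\dots\}$ is the weight of the monomial.

For $m>0$ the operator $w\p_w+m$ is invertible on smooth functions, with inverse $c\mapsto\int_0^1\tau^{m-1}c(\tau w)\,\rd\tau$. Since $(w\p_w+m)(wc)=w(w\p_w+m+1)c$, it is invertible for all our $m$ on the functions which vanish at $w=0$. On functions independent of $w$ it is multiplication by $m$. It follows that
\[
\tA(U)=\Ker L_j\oplus\Img L_j
\]
and that $L_j$ is invertible on the second summand. That summand is contracted by $L_j^{-1}\p/\p\eta_j^1$. The projection onto $\Ker L_j$ sets $w^j=0$ and keeps the monomials of weight zero.

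In the variables with index $j$, the monomials of weight zero are $1$, $\eta_j^1$, $\eta_j\eta_j^2$ and $\omega_j$. They satisfy $D_\lambda\eta_j^1=\frac12\eta_j\eta_j^2$ and $D_\lambda\omega_j=0$. Passing to the kernel of each $L_j$ in turn, we obtain the tensor product of these four-dimensional complexes with the complex in the variables $v^{a,s},\vartheta_a^s$. By the Poincar\'e lemma, the cohomology of the latter consists of the elements $\phi(\lambda,\vartheta)$. So $H(\tA(U))$ is described by the sums \eqref{rep} with $K=\emptyset$ also allowed.

The algebra $\tB(U)$ is generated by $\tA_0(U)$ and its image under $D_\lambda$. It therefore has a basis over $C^\infty(U)$ consisting of monomials in $\vartheta_a,\vartheta_a^1$ multiplied, for each $j$, by one of
\[
1,\qquad \eta_j,\qquad D_\lambda w^j,\qquad \eta_j\eta_j^1.
\]
These four elements have $L_j$-weights $0,-\frac12,1,-\frac12$, and $\p/\p\eta_j^1$ preserves $\tB(U)$. The same argument shows that $H(\tB(U))$ consists of the elements $\phi(\lambda,\vartheta)$. It thus maps isomorphically onto the summand $K=\emptyset$ of $H(\tA(U))$, and the long exact sequence finishes the proof.
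\end{prf}

To glue these descriptions we need a formula for $\phi_K$ which does not involve the coordinates $w,v$. For $c\in\tA_{3|K|}$ put
\[
\res_Kc=\prod_{i\in K}\Bigl((f^i)^{-3}\frac{\p}{\p\theta_i^2}\frac{\p}{\p\theta_i^1}\frac{\p}{\p\theta_i}\Bigr)c\;\Big|_{Z_K},
\]
with the factors ordered opposite to those of $\omega_K$. This is a multivector field along $Z_K$. We write $\res_i$ when $K=\{i\}$.

Let $\mathcal G$ be the complex of sheaves on $M\times\R$ associated with $\tA/\tB$, and let $\cH_d$ be its cohomology sheaves in a fixed excess $k$. Let $\cO_K$ be the sheaf of smooth functions on $Z_K$ which locally depend only on $\lambda$.

\begin{prp}\label{sheaves}
We have $\cH_d=0$ if $k<0$ or $d\le2$. Moreover, the maps $\res_K$ give the following isomorphisms.
\begin{itemize}
\item[i)] If $k=0$ and $d\ge1$, then $\cH_d\cong\bigoplus_{3|K|=d}\cO_K$.
\item[ii)] If $(P_1,P_2)$ is semisimple, then $\cH_d=0$ for $d\ne3$, and $\cH_3$ is the direct sum over $i$ of the sheaves of local sections of $\cN_i^k$ on $Z_i\cong M$. The metrics used to define $\cN_i^k$ are flat.
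\end{itemize}
\end{prp}

\begin{prf}
The element $\omega_K\phi_K$ has degree $d=3|K|$, and its excess is the degree of $\phi_K$ in $\vartheta$. This gives the first assertion.

Let $K\subset J$. By the chain rule,
\[
\frac{\p}{\p\eta_j^s}=\sum_l\sum_{r\ge0}\binom{s+r}{r}\p^r(\p_lw^j)\frac{\p}{\p\theta_l^{s+r}},
\]
and $\p_lw^j=\delta_{lj}/f^j$ on $Z_j$. When we extract the coefficient of $\omega_K$ from an element of degree $3|K|$, the terms with $r>0$ do not contribute, for degree reasons. Thus $\res_Kc$ is the coefficient of $\omega_K$ in $c$, evaluated at $w^j=0$, $j\in K$.

This map vanishes on $\tB$, whose elements contain no $\eta_j^2$. It factors through the projection onto $\bigcap_{j\in K}\Ker L_j$. In that subcomplex $\omega_K$ occurs in $D_\lambda c'$ only if it occurs in $c'$, which is impossible when $c'$ has degree $3|K|-1$. So $\res_K$ vanishes on coboundaries, and it sends a class \eqref{rep} of degree $3|K|$ to $\phi_K$. Statement i) follows.

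In the semisimple case $|J|\le1$. If $J=\{i\}$, the slices $u^i=\mathrm{const}$ of $Z_i$ are given by $w^i=0$, $\lambda=\mathrm{const}$. On them
\[
\sum_{l\ne i}(u^l-u^i)f^l\,\p_l\otimes\p_l=g_\lambda=\sum_a\kappa_a(\lambda)\,\p_{v^a}\otimes\p_{v^a}.
\]
This metric is flat, and its parallel multivector fields are exactly the $\phi(\lambda,\vartheta)$. This proves ii).
\end{prf}

The terms of $\mathcal G$ are fine sheaves, and a partition of unity shows that its complex of global sections is $\tA/\tB$. Together with Lemma \ref{smooth}, this gives in each excess a convergent spectral sequence
\begin{equation}\label{ss}
H^r(M\times\R,\cH_d)\Longrightarrow H_{r+d}(\hA_\lambda/\cB).
\end{equation}

\section{Complexes of Darboux type}\label{sec4}

Let $X$ be a convex open subset of a Euclidean space. Let $\ell_1,\dots,\ell_m$ be nonzero linear functions on this space, and $E_1,\dots,E_m$ finite dimensional vector spaces. Denote by $(\Omega^*_{(i)},\rd_{(i)})$ the complex of smooth forms along the slices $\ell_i=\mathrm{const}$ of $X$, and put
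\[
T^q=\bigoplus_i\Omega^q_{(i)}\otimes E_i.
\]

\begin{lem}\label{volterra}
Let $\delta=\bigoplus_i\rd_{(i)}+\mu$, where $\mu:T^q\to T^{q+1}$ is $C^\infty(X)$-linear, and suppose that $\delta^2=0$. Then $H^q(T,\delta)=0$ for $q>0$. There are smooth curves $\gamma_i:\ell_i(X)\to X$, with $\ell_i\circ\gamma_i=\mathrm{id}$, such that $(\psi_i)\mapsto(\psi_i\circ\gamma_i)$ is an isomorphism
\[
H^0(T,\delta)\cong\bigoplus_iC^\infty(\ell_i(X))\otimes E_i.
\]
\end{lem}

\begin{prf}
Choose a smooth function $\rho$ on $X$ with compact sublevel sets such that $\rho-|x|^2$ is convex. For example, exhaust $X$ by compact convex sets $C_\nu\subset\operatorname{int}C_{\nu+1}$, and add to $|x|^2$ large multiples of mollifications of $\operatorname{dist}(\cdot,C_\nu)$ which vanish on $C_{\nu-1}$.

Let $\gamma_i(t)$ be the minimum point of $\rho$ on the slice $\ell_i=t$. It is smooth in $t$ by the implicit function theorem. Put
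\[
o_i=\gamma_i(\ell_i(x)),\qquad r_i=|x-o_i|,\qquad x_{i,\tau}=o_i+\tau(x-o_i),\quad 0\le\tau\le1.
\]
By convexity,
\begin{equation}\label{drop}
\rho(x)-\rho(x_{i,\tau})\ge(1-\tau)\bigl(\rho(x)-\rho(o_i)\bigr)\ge(1-\tau)\,r_i^2.
\end{equation}

Let $h:T^q\to T^{q-1}$ be the Poincar\'e homotopy on the slices. It is zero on $T^0$, and for $q\ge1$ it is given by
\[
(h\psi)_i(x)=\int_0^1\tau^{q-1}\,\iota_{x-o_i}\psi_i(x_{i,\tau})\,\rd\tau.
\]
Define $\pi$ to be zero in positive degrees, and $(\pi\psi)_i(x)=\psi_i(o_i)$ on $T^0$. Then
\begin{equation}\label{homotopy}
\delta h+h\delta=1-\pi+\Phi,\qquad \Phi=\mu h+h\mu.
\end{equation}

We claim that $1+\Phi$ is invertible on each $T^q$. In coordinates,
\[
(\Phi\psi)(x)=\sum_i\int_0^1\Phi_i(x,\tau)\,\psi(x_{i,\tau})\,\rd\tau,
\]
where the matrices $\Phi_i$ are smooth and satisfy $|\Phi_i|\le Cr_i$ on compact sets. Fix a sublevel set $Y$ of $\rho$ and an integer $\nu_0$. By \eqref{drop}, the maps $x\mapsto x_{i,\tau}$ preserve $Y$. For $N>0$ and $\nu\le\nu_0$, let $|\psi|_\nu$ be the supremum over $Y$ of $e^{-N\rho}$ times the norm of the $\nu$-th derivative of $\psi$.

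When we differentiate $\Phi\psi$ a total of $\nu$ times, the terms with $\nu$ derivatives of $\psi$ retain the undifferentiated factor $\Phi_i$. Moreover,
\[
\int_0^1r_i\,e^{-N(1-\tau)r_i^2}\,\rd\tau\le\min\Bigl(r_i,\frac1{Nr_i}\Bigr)\le N^{-1/2}.
\]
Hence \eqref{drop} gives
\[
|\Phi\psi|_\nu\le C'\Bigl(N^{-1/2}|\psi|_\nu+\sum_{\nu'<\nu}|\psi|_{\nu'}\Bigr),
\]
with $C'$ independent of $N$. For small $\varkappa>0$ and large $N$, the operator $\Phi$ is therefore a contraction in the norm $\sum_{\nu\le\nu_0}\varkappa^\nu|\cdot|_\nu$. Since $Y$ and $\nu_0$ are arbitrary, the series $\sum_{l\ge0}(-\Phi)^l\psi$ converges in the $C^\infty$ topology, and the claim follows.

In positive degrees $1+\Phi=\delta h+h\delta$ is invertible, commutes with $\delta$, and is homotopic to zero. So $H^q=0$ for $q>0$.

In degree zero, \eqref{homotopy} shows that a cocycle satisfies $(1+\Phi)\psi=\pi\psi$. It is thus determined by $\pi\psi$, that is, by its values on the curves. Conversely, let $c\in\pi T^0$ and $\psi=(1+\Phi)^{-1}c$. Since $\pi\Phi=\pi h\mu=0$ on $T^0$, we have $\pi\psi=c$, and \eqref{homotopy} gives $h\delta\psi=0$. Then $(1+\Phi)\delta\psi=\delta h\delta\psi=0$, so $\delta\psi=0$.
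\end{prf}

\begin{cor}\label{global}
Let $M$ be convex.
\begin{itemize}
\item[i)] Under the assumptions of Lemma \ref{forms}, $H_d(\cS)=H_d(\cB)=0$ for $d\ge2$.
\item[ii)] The sheaves in Proposition \ref{sheaves} i), ii) have no higher cohomology, and $H^0(Z_K,\cO_K)=C^\infty(I_K)$.
\item[iii)] In the semisimple case $H^{k+1}_1(\cS)=\{\sum_iD_1(u^i)\alpha_i\mid(\alpha_i)\in\cD^k\}$, and \eqref{count} holds.
\end{itemize}
\end{cor}

\begin{prf}
The basis \eqref{basis} identifies $\cS^{k+q+1}_{q+1}$ with $T^q$, for $X=M$, $\ell_i=u^i$ and $\dim E_i=\binom{n-1}{k-1}$. By the Leibniz rule and $e_i\,\rd u^i=0$, the differential has the form required in Lemma \ref{volterra}. Together with Lemma \ref{forms}, this proves i).

Each sheaf in ii) is a direct sum of sheaves of sections of a vector bundle, on the convex set $Z_K$, which are parallel for a flat connection along the slices $\lambda=\mathrm{const}$. The bundle is trivial, so Lemma \ref{volterra} with $m=1$ applies to its de Rham complex along the slices. Applied to small convex sets, the lemma shows that this complex is a fine resolution. Applied to $Z_K$, it gives ii) and the first isomorphism in \eqref{count}.

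An element of $\cS^{k+1}_1$ has the form
\[
\sum_i\frac{\rd u^i}{z_i}\,\alpha_i=\sum_iD_1(u^i)\,\alpha_i,\qquad\alpha_i\in\xi_i\hA^{k-1}_0.
\]
By \eqref{conn}, it is closed if and only if $z_j\nabla_j\alpha_i+A_j\alpha_i=z_i\nabla_i\alpha_j+A_i\alpha_j$ for all $i\ne j$. This condition is linear in $\lambda$, so it suffices to impose it at $\lambda=u^i$ and $\lambda=u^j$. This gives \eqref{darboux}. As $\cS_0=0$, the description of $H_1(\cS)$ follows, and Lemma \ref{volterra} gives the second isomorphism in \eqref{count}.
\end{prf}

\section{The bihamiltonian cohomologies}\label{sec5}

Throughout this section $M$ is convex.

\subsection{The cohomology of the pencil}

The following theorem completes the computation of $H(\hA_\lambda)$ begun in \cite{CPS3,CKS}.

\begin{thm}\label{pencil}
Let $(P_1,P_2)$ be semisimple. Then $H^p_d(\hA_\lambda)=0$ for $d=2$ and $d\ge4$, and $(\res_i)_i$ is an isomorphism $H^p_3(\hA_\lambda)\to\cN^{p-3}$. In the degrees $0$ and $1$ there is an exact sequence
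\[
0\to H^k_0(\hA_\lambda)\to W^k\to\cD^k\to H^{k+1}_1(\hA_\lambda)\to0,
\]
whose middle map is $\phi\mapsto(A_i\phi|_{\lambda=u^i})_i$.
\end{thm}

\begin{prf}
By Proposition \ref{sheaves}, Corollary \ref{global} ii) and \eqref{ss}, the cohomology of $\hA_\lambda/\cB$ is concentrated in degree $3$. There the maps $\res_i$ identify it with $\cN^k$. Since $H_d(\cB)=0$ for $d\ge2$, the long exact sequence of $\cB\subset\hA_\lambda$ gives the assertions for $d\ge2$. It also gives $H_d(\hA_\lambda)=H_d(\cB)$ for $d\le1$.

The four-term sequence is the long exact sequence of $\cS\subset\cB$, by Lemma \ref{forms} and Corollary \ref{global} iii). For $\phi\in W^k$, the form $D_\lambda\phi$ is the sum of its principal parts, which we read off from \eqref{conn}.
\end{prf}

\subsection{Proof of Theorem \ref{thmA} and Theorem \ref{thmB}}

\noindent\textit{The degrees $d\ge2$.} Both theorems follow from Theorem \ref{pencil} and (F2). In particular, for $d=3$ the two outer terms in (F2) vanish, which gives \eqref{seq3}.

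\medskip
\noindent\textit{The degree $d=0$.} Let $F\in\hA^p_0=\hF^p_0$ represent a class in $BH^p_0(\hF)$. Then $D_\lambda F=\p G$ with $G\in\hA_0[\lambda]$. Comparing the coefficients of $\theta_i^1$ modulo $\cI$, we obtain
\[
f^i\,(z_i\nabla_iF+A_iF)=\frac{\p G}{\p\theta_i}.
\]
Set $\lambda=u^i$ and apply $\p/\p\theta_i$. Since $\frac{\p}{\p\theta_i}A_i=-\frac12\frac{\p}{\p\theta_i}$, we get $\p F/\p\theta_i=0$ for all $i$. Hence $BH^p_0(\hF)=BH^p_0(\hA)=0$ for $p\ge1$. For $p=0$, the equation $D_1F=0$ forces $F$ to be constant, so $BH^0_0(\hA)=\R$.

\medskip
\noindent\textit{The group $BH^p_1(\hA)$.} It consists of the cocycles in $(\hA_\lambda)^p_1$ which do not depend on $\lambda$. The complex $\hA_\lambda/\cB$ is zero in degree $0$ and has no cohomology in degree $1$. So every such cocycle lies in $\cB_1=(\Omega_\lambda)_1\oplus\cS_1$. The elements of $\cS_1$ do not depend on $\lambda$, whereas by \eqref{du} every nonzero element of $(\Omega_\lambda)_1$ does. Thus $BH^p_1(\hA)=H^p_1(\cS)$, and Corollary \ref{global} iii) completes the proof of Theorem \ref{thmA}.

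\medskip
\noindent\textit{The group $BH^p_1(\hF)$.} It is zero for $p=0$ by (F1), so let $p\ge1$. The kernel of $D_1$ on $\hA^p_0$ is $V^p$. For $v\in V^p$, the element $D_2v=D_\lambda v$ corresponds to $(A_iv)_i\in\cD^p$. The map $v\mapsto D_2v$ is injective because $BH^p_0(\hA)=0$.

By (F1), any element of $BH^p_1(\hF)$ can be written as $\int a$ with $D_1a=0$. Then $D_2a=\p b$ for a unique $b\in\hA^{p+1}_1$. Since $\Ker\p=\R$, we have $D_1b=D_2b=0$. The density $a$ is unique up to adding $\p v$ with $v\in V^p$, and this adds $D_2v$ to $b$. We therefore obtain a sequence
\[
0\to BH^p_1(\hA)\xrightarrow{\ \int\ }BH^p_1(\hF)\to BH^{p+1}_1(\hA)/D_2V^p\to0.
\]
It is exact on the left, because $\p y\in BH^p_1(\hA)$ implies $y\in BH^p_0(\hA)=0$. It is exact in the middle, because $b=D_2v$ implies $a-\p v\in BH^p_1(\hA)$. Finally, let $b\in BH^{p+1}_1(\hA)$. Since $BH^{p+1}_2(\hA)=0$, we have $\p b=D_2D_1y$ for some $y$, and $\int D_1y$ is mapped to the class of $b$. This proves \eqref{seq1} and completes the proof of Theorem \ref{thmB}. \hfill$\Box$

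\subsection{Proof of Theorem \ref{thmC} and Corollary \ref{corD}}

We now drop semisimplicity and consider the excesses $k\le1$.

For $k<0$, both $\cB$ and the sheaves $\cH_d$ vanish. Hence
\[
H^p_d(\hA_\lambda)=0\quad\text{for }p<d.
\]
For $k=0$ we have $\cS=0$, so $H_d(\cB)=0$ for $d\ge1$ by Lemma \ref{forms}. Proposition \ref{sheaves} i), Corollary \ref{global} ii) and \eqref{ss} then show that the maps $\res_K$ give
\[
H^d_d(\hA_\lambda)\cong\bigoplus_{3|K|=d}C^\infty(I_K),\qquad d\ge1.
\]
For $k=1$ we have $H_2(\cB)=0$ by Corollary \ref{global} i), and $H_2(\hA_\lambda/\cB)=0$ by \eqref{ss}. Thus $H^3_2(\hA_\lambda)=0$. Inserting these three results in (F2) proves Theorem \ref{thmC}.

Let us identify the resulting isomorphism $BH^2_3(\hF)\cong\cC$. Write a cocycle as $Q=\int q$, with $q=\frac12\sum_{i,l,s}Q^{il}_s\theta_i\theta_l^s$, and put $c_i=Q^{ii}_3/(3(f^i)^2)$. Let $D_\lambda q=\p b$, and pass to the coordinates of Lemma \ref{normal} near a point of $Z_i$. Then $q$ contains no term $\eta_i^1\eta_i^2$, and the coefficient of $\eta_i\eta_i^3$ in $q$ equals $\frac32c_i$ on $Z_i$. We have
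\[
D_\lambda(\eta_i\eta_i^3)=-\tfrac12\eta_i\eta_i^1\eta_i^3,\qquad \p\omega_i=\eta_i\eta_i^1\eta_i^3.
\]
Comparing the coefficients of $\eta_i\eta_i^1\eta_i^3$ at $w^i=0$ gives $\res_ib=-\frac34c_i$. So $Q\mapsto(c_i)$ is an isomorphism $BH^2_3(\hF)\to\cC$.

Part i) of Corollary \ref{corD} now follows by the obstruction argument of \cite{LZ1} and \cite[Section 5.4]{LZ}, which we recall. Choose a cocycle $Q_1$ with the given $c_i$. If $Q_1,\dots,Q_{m-1}$ have been constructed, then $\frac12\sum_{0<l<m}[Q_l,Q_{m-l}]$ is annihilated by $d_1$ and $d_2$. Since $BH^3_{2m+2}(\hF)=0$, it equals $d_1d_2Y$ for some $Y$, and we take $Q_m=d_1Y$.

Conversely, by (F1) any deformation is equivalent to one which leaves $P_1$ unchanged. If two such deformations first differ at order $\e^m$, their difference defines a class in $BH^2_{m+1}(\hF)$. When this class is zero, the difference is removed by $\exp(\e^m\mathrm{ad}_{d_1Y})$ for a suitable $Y$. As $BH^2_{m+1}(\hF)=0$ for $m\ge1$, $m\ne2$, every deformation is equivalent to one of those just constructed. Different elements of $\cC$ give inequivalent deformations, because the $c_i$ are the central invariants on the dense set where the $u^i$ are distinct, and these are invariant under Miura type transformations \cite{DLZ}.

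For part ii), one direction is Theorem \ref{thmB}. If $u^i=u^j$ at some point of $M$ with $i\ne j$, then $I_{\{i,j\}}\ne\emptyset$, and $BH^5_6(\hF)\ne0$ by Theorem \ref{thmC}. \hfill$\Box$

\section{Some examples}\label{sec6}

\begin{emp}\upshape
For $n=1$, the only nonzero spaces among $\cN^k,\cD^k$ are $\cN^0$ and $\cD^1$. The nonzero groups $BH^p_d(\hF)$ with $d\ge1$ therefore occur at $(p,d)=(1,1)$, $(2,1)$, $(2,3)$, $(3,3)$, in agreement with \cite{CPS1,CPS2}. For $n=2$, the groups $BH^2_3(\hF)$, $BH^3_3(\hF)$, $BH^4_3(\hF)$ are parametrized by $2$, $4$, $2$ functions of one variable respectively.
\end{emp}

\begin{emp}\upshape
Let all $f^i=1$, so that $(P_1,P_2)$ is a direct sum of dispersionless KdV structures, and let $M$ be a convex domain on which the $u^i$ are distinct. Then $\xi_i=\theta_i$, and $\cN_i^k$ is spanned by the fields
\[
c(u^i)\prod_{l\in L}|u^l-u^i|^{1/2}\theta_l,\qquad i\notin L,\quad|L|=k.
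\]
For $n=2$, the elements of $\cD^2$ are $\alpha_i=(\p_i\varphi)\,\theta_1\theta_2$, where $\varphi$ solves the Euler--Poisson--Darboux equation
\[
2(u^1-u^2)\,\p_1\p_2\varphi=\p_2\varphi-\p_1\varphi.
\]
\end{emp}

\begin{emp}\upshape
Consider the real polynomials $x^4+ax^2+bx+c$ close to $x^4-2x^2$. Their three critical values are coordinates in which the flat pencil of the $A_3$ Frobenius manifold \cite{Du} has the form \eqref{metrics}. Two of these values coincide along $b=0$. By Corollary \ref{corD}, any three smooth central invariants are realized by a deformation which is regular across this hypersurface.
\end{emp}

\begin{emp}\upshape
Theorem \ref{thmB} can fail on a domain which is only diffeomorphic to a ball. Take $n=3$, $f^i=1$ and $(u^1,u^2,u^3)=(x,y+10,t+20)$ on the domain
\[
x^2+y^2<1,\qquad -1<t<x^2+y^2.
\]
The structure is semisimple, and (F2), Lemma \ref{forms} and \eqref{ss} still apply. They give
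\[
BH^3_4(\hF)\cong H^4_4(\hA_\lambda)\cong\bigoplus_iH^1(Z_i,\cO_{\{i\}}).
\]
The slices with $0<t<1$ are annuli. For a nonzero $\chi\in C_c^\infty(0,1)$, the form $\chi(t)\,\rd\arg(x+\sqrt{-1}\,y)$ is closed along the slices but not exact. Hence $BH^3_4(\hF)\ne0$.
\end{emp}

\section{Conclusion}\label{sec7}

We have determined the bihamiltonian cohomologies of every semisimple structure \eqref{metrics} on a convex domain. The classes of degree three, among them the central invariants, come from the Gelfand--Fuks cocycle $\eta\eta^1\eta^2$ of the Virasoro factors in \eqref{split}. The classes of degree one come from the solutions of the Darboux system \eqref{darboux}.

When canonical coordinates coalesce, we have computed the groups that control deformations, but not all the groups with $p\ge d$. For these one must study the system \eqref{darboux} where its coefficients become singular. We have not treated pencils with constant or non-real characteristic roots, nor those with Jordan blocks, for which second order deformations are studied in \cite{DLS}. In the presence of Jordan blocks the normal form \eqref{split} is not available, and another local model is needed.

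\end{document}
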